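\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\{0,1\}}

\title{Near-Optimal Extended Formulations\\ for Almost All 0/1-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how many linear inequalities are needed to describe a typical subset of the boolean cube when auxiliary variables are allowed.
First, we show that almost every 0/1-polytope in $\R^n$ has extension complexity $\widetilde{O}(2^{n/2})$. This matches the counting lower bound of Rothvo\ss{} up to a polynomial factor; the best upper bound had been $O(2^n/n)$.
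More generally, $\widetilde{O}(\sqrt{h2^n})$ inequalities suffice whenever no valid inequality cuts off more than $h$ points of the cube, and $O(2^{n-\sqrt{n}})$ inequalities always suffice.
We then consider polytopes that only have to contain the prescribed 0/1 points and no others. Hrube\v{s} and Talebanfard placed the worst-case extension complexity of this task between $2^{n/3-o(n)}$ and $O(2^{n/2})$, and we prove that it is $\Theta(2^{n/3})$.
Our constructions carry \emph{grid compression} and \emph{disjunctive switching}, two recent techniques for CNF encodings, over to linear programming.
\end{abstract}

\section{Introduction}\label{sec:intro}

Most applications of linear programming to discrete problems begin by describing a set $A\subseteq\B^n$ with linear inequalities. Auxiliary variables can make such a description far shorter, and the \emph{extension complexity} of a polytope is the number of inequalities that are still needed when they are allowed. This measure has been central to polyhedral combinatorics since the work of Yannakakis~\cite{yannakakis} (see, e.g., \cite{fkpt,fmptw,rothvoss-matching}). We write $\xc(A)$ for the extension complexity of the 0/1-polytope $\conv(A)$; definitions are given in Section~\ref{sec:prelim}.

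The simplest description has one variable for each point of $A$:
\[
  \conv(A)=\Big\{\sum_{v\in A}\lambda_v v \;\Big|\; \lambda\ge 0,\ \sum_{v\in A}\lambda_v=1\Big\}.
\]
Hence $\xc(A)\le|A|\le 2^n$. In 2011, Rothvo\ss{}~\cite{rothvoss} proved the first exponential lower bound for 0/1-polytopes, by a counting argument showing that almost all sets require $2^{n/2}/n^{O(1)}$ inequalities. The square root appears because a system of $q$ inequalities has about $q^2$ coefficients, and it has been unclear whether a description of a convex hull can make use of nearly all of them. The best upper bound we know of, for typical sets as well as arbitrary ones, is the bound $O(2^n/n)$ of Hrube\v{s} and Talebanfard~\cite{ht}, who asked whether it can be improved to $O(2^{cn})$ for some $c<1$. Our first result is that the counting bound is the truth for typical sets:

\begin{theorem}\label{thm:random}
Let $A$ be a uniformly random subset of $\B^n$. With probability $1-o(1)$,
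\[
  2^{n/2}/n^{O(1)}\;\le\;\xc(A)\;\le\;O(n^7\,2^{n/2}).
\]
\end{theorem}

The lower bound is Rothvo\ss's, and the upper bound is new. The closest earlier result is due to Kwan, Sauermann, and Zhao~\cite{ksz}, who showed that random polytopes with $N$ vertices in a \emph{fixed} dimension have extension complexity $\Theta(\sqrt N)$. Their argument groups the vertices into small caps of a ball, and its constants grow with the dimension. In our setting the dimension is about $\log N$.

Randomness enters Theorem~\ref{thm:random} only through the fact that a random set meets every halfspace containing many points of the cube. The underlying statement is deterministic:

\begin{theorem}[Grid Compression Formulation]\label{thm:compression}
Let $A\subseteq\B^n$ be nonempty and let $h\ge1$. There is a polytope $P\supseteq A$ with $\xc(P)=O(n^6\sqrt{h2^n})$ that satisfies every inequality which is valid for $A$ and cuts off at most $h$ points of $\B^n$. In particular, if no valid inequality cuts off more than $h$ points, then $\xc(A)=O(n^6\sqrt{h2^n})$.
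\end{theorem}

As a consequence, random 0/1-polytopes of every density have extension complexity $\widetilde O(2^{2n/3})$ (Corollary~\ref{cor:density}). For sets with no assumption at all, we improve the saving over $2^n$ from a factor of $n$ to a factor of $2^{\sqrt n}$:

\begin{theorem}[Disjunctive Formulation]\label{thm:worst}
Every nonempty $A\subseteq\B^n$ with $n\ge9$ satisfies $\xc(A)\le 12\cdot 2^{n-\sqrt n}$.
\end{theorem}

We do not obtain a bound of $O(2^{cn})$ for \emph{all} sets. That question stays open, and we return to it in Section~\ref{sec:conclusion}.

Our second topic is a weaker kind of description, which is all that an integer program requires. A polytope $P$ \emph{separates} $A$ if $P\cap\B^n=A$, and $\sep(A)$ denotes the least extension complexity of such a polytope. Hrube\v{s} and Talebanfard~\cite{ht} proved that $\sep(A)=O(2^{n/2})$ for every $A$, and that $\sep(A)\ge2^{n/3-o(n)}$ for some $A$. This gap was recently recalled by Krapivin, Przybocki, and Subercaseaux~\cite{kps-complexity}, who showed that the corresponding worst case for CNF encodings is $\Theta(2^{n/2})$ clauses. One might therefore expect the upper bound to be the right one. We close the gap from the other side, up to a constant factor:

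\begin{theorem}[Disjunctive Table Lookup]\label{thm:sep-upper}
Every $A\subseteq\B^n$ with $n\ge3$ satisfies $\sep(A)\le10\cdot2^{\lceil n/3\rceil}$.
\end{theorem}

\begin{theorem}\label{thm:sep-lower}
All but an $o(1)$ fraction of the sets $A\subseteq\B^n$ satisfy $\sep(A)>\frac12\cdot 2^{n/3}$.
\end{theorem}

Theorem~\ref{thm:sep-lower} is a routine sharpening of the sign-pattern counting behind the earlier lower bound~\cite{hrubes,ht}. The new content is Theorem~\ref{thm:sep-upper}.

Our starting point is a pair of techniques that Krapivin, Przybocki, and Subercaseaux~\cite{kps} introduced for encoding cardinality constraints, building on Chen's product encoding~\cite{chen}. In \emph{disjunctive switching}, one wide constraint serves all branches of a case distinction, and the branches that are not taken are switched off. In \emph{grid compression}, the lines of a grid are hashed into a much smaller grid so that any few of them can be given private slots. In~\cite{kps}, the lines that need private slots are those occupied by the input. Here they are chosen by the \emph{inequality being certified}: they are the few rows on which that inequality is badly violated. Since a single formulation must imply all valid inequalities at once, it carries several compressed grids side by side, and the proof of each inequality uses whichever one is free of collisions.

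\paragraph{Proofs.} The constructions and their analyses are in the main text. Two counting arguments, one producing the hash functions and one proving Theorem~\ref{thm:sep-lower}, are in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $\widetilde O$ hides factors polynomial in $n$. For a vector $r$ and a set $U$ of its indices, $r(U):=\sum_{a\in U}r_a$. The paper is about the following two notions.

\begin{definition}[Extension Complexity]
An \emph{extended formulation} of a polytope $P\subseteq\R^n$ is a system of linear equations and inequalities with real coefficients, in variables $x\in\R^n$ and any number of auxiliary variables, whose solution set projects onto $P$. Its \emph{size} is the number of inequalities, and $\xc(P)$ is the minimum size of an extended formulation of $P$. For $A\subseteq\B^n$, we let $\xc(A):=\xc(\conv(A))$.
\end{definition}

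\begin{definition}[Separation Complexity~\cite{ht}]
For $A\subseteq\B^n$, let $\sep(A)$ be the minimum of $\xc(P)$ over all polytopes $P\subseteq\R^n$ with $P\cap\B^n=A$.
\end{definition}

Given an affine function $\ell\colon\R^n\to\R$, the inequality $\ell\ge0$ is \emph{valid} for $A$ if it holds on $A$, and it \emph{cuts off} the points $v\in\B^n$ with $\ell(v)<0$. A polytope containing $A$ equals $\conv(A)$ exactly when it satisfies every valid inequality.

A \emph{threshold set} in $\B^d$ is a set of the form $\{v\in\B^d\mid\ell(v)<0\}$ with $\ell$ affine. Because the cube is finite, using $\le$ instead of $<$ gives the same family. We use the classical bound (see~\cite{muroga}) that, for $d\ge2$,
\begin{equation}\label{eq:threshold-count}
  \text{there are at most } 2^{d^2} \text{ threshold sets in } \B^d .
\end{equation}

\section{Extended Formulations for Convex Hulls}\label{sec:hulls}

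This section proves Theorems~\ref{thm:random}, \ref{thm:compression}, and~\ref{thm:worst}. All three add constraints to the same small system, so we first describe that system and identify what it is missing.

\subsection{Two perspectives on the grid}\label{sec:grid}

Fix $k\in[n-1]$ and write a point of $\B^n$ as $(a,b)$, with a \emph{row} $a\in R:=\B^{n-k}$ and a \emph{column} $b\in C:=\B^k$. Then $A$ is a set of cells in the grid $R\times C$. Let $N(a):=\{b\in C\mid(a,b)\in A\}$. We introduce a variable $r_a$ for each row and a variable $c_b$ for each column, subject to
\begin{equation}\label{eq:grid}
  r\ge0,\qquad c\ge0,\qquad r(R)=c(C)=1,\qquad x=\Big(\sum_{a\in R}r_a\,a,\ \sum_{b\in C}c_b\,b\Big).
\end{equation}
This system has $|R|+|C|$ inequalities. If $x=(a_0,b_0)$ is a point of $\B^n$, then its only solution has $r_{a_0}=c_{b_0}=1$, because a vertex of a cube is not a convex combination of other vertices. We call this solution \emph{canonical}.

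The first perspective is logical. The variables $r$ and $c$ select a row and a column, and $x\in A$ says that the selected row implies one of its allowed columns. This takes one wide constraint per row:
\begin{equation}\label{eq:one-row}
  r_a\le c(N(a))\qquad\text{for all }a\in R.
\end{equation}
For $k=\lfloor n/2\rfloor$, the system \eqref{eq:grid}--\eqref{eq:one-row} separates $A$ with $O(2^{n/2})$ inequalities. This is in essence the construction of~\cite{ht}.

The system does not describe $\conv(A)$, however. Take $n=4$, $k=2$, and $A=\{v\in\B^4\mid v_1+v_3\ge1\}$. Let both $r$ and $c$ put weight $1/3$ on each of $00$, $01$, and $10$. Then \eqref{eq:one-row} holds, and so does its analogue for columns, yet $x_1+x_3=2/3$. The rows $00$ and $01$ have each claimed the same third of the column weight.

This suggests the second perspective, in which $r$ is a supply that has to be shipped to a demand $c$ through the cells of $A$. Call $U\times V\subseteq R\times C$ \emph{empty} if it contains no cell of $A$. For an empty rectangle, the canonical solution of every point of $A$ satisfies the \emph{rectangle inequality}
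\begin{equation}\label{eq:rectangle}
  r(U)+c(V)\le1 .
\end{equation}
These are the conditions of Hall's theorem, familiar from edge polytopes of graphs (see~\cite{fkpt,ht}), and \eqref{eq:one-row} is the case $|U|=1$. There are far too many of them to write down. But a given valid inequality needs only those rectangles that it cuts off.

\begin{lemma}\label{lem:rectangles}
Let $(x,r,c)$ satisfy \eqref{eq:grid}, and let $\ell\colon\R^n\to\R$ be affine. Suppose that \eqref{eq:rectangle} holds for all threshold sets $U\subseteq R$ and $V\subseteq C$ such that $\ell<0$ on $U\times V$. Then $\ell(x)\ge0$.
\end{lemma}

\begin{proof}
Write $\ell(a,b)=\alpha(a)+\beta(b)$ with $\alpha$ and $\beta$ affine. For $\theta\in\R$, define the threshold sets
\[
  U_\theta:=\{a\in R\mid\alpha(a)<\theta\},\qquad V_\theta:=\{b\in C\mid\beta(b)\le-\theta\}.
\]
Then $\ell<0$ on $U_\theta\times V_\theta$. For any cell $(a,b)$, we have
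\[
  1-\mathbf 1[a\in U_\theta]-\mathbf 1[b\in V_\theta]=\mathbf 1[\theta\le\alpha(a)]-\mathbf 1[\theta\le-\beta(b)],
\]
and the integral of the right-hand side over $\theta\in\R$ is $\alpha(a)+\beta(b)$. Averaging over the cells with weights $r_ac_b$ and using \eqref{eq:grid}, we obtain
\[
  \ell(x)=\sum_{a,b}r_ac_b\,\ell(a,b)=\int_{\R}\big(1-r(U_\theta)-c(V_\theta)\big)\,d\theta\ \ge\ 0.\qedhere
\]
\end{proof}

\subsection{The disjunctive formulation}\label{sec:disjunctive}

We can view $\conv(A)$ as a case distinction with one branch per row. Describing each branch separately costs $|A|$ inequalities in total. If there are few columns, we can instead share each constraint among all branches, letting $r$ determine its right-hand side. Shared constraints of this kind go back to Jeroslow and Balas~\cite{jeroslow,balas} and need not give the convex hull in general. Lemma~\ref{lem:rectangles} tells us that one constraint per threshold set is enough here.

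\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Let $k:=\lfloor\sqrt n\rfloor-1\ge2$. For each threshold set $V\subseteq C$, let $U_V:=\{a\in R\mid N(a)\cap V=\emptyset\}$. Our formulation consists of \eqref{eq:grid} and
\[
  r(U_V)+c(V)\le1\qquad\text{for every threshold set }V\subseteq C.
\]
Each $U_V\times V$ is empty, so the projection contains $A$. Conversely, let $\ell\ge0$ be valid, and suppose that $\ell<0$ on $U\times V$ for a threshold set $V$. Then $U\times V$ is empty, so $U\subseteq U_V$ and \eqref{eq:rectangle} holds. By Lemma~\ref{lem:rectangles}, the projection satisfies $\ell\ge0$. It therefore equals $\conv(A)$.

By \eqref{eq:threshold-count}, the size is at most $2^{n-k}+2^k+2^{k^2}$. Since $k(k+1)\le n$ and $k\ge\sqrt n-2$, this is at most $3\cdot2^{n-k}\le12\cdot2^{n-\sqrt n}$.
\end{proof}

\subsection{The grid compression formulation}\label{sec:compression}

We now take $k:=\lfloor n/2\rfloor$, so that the rectangle inequalities can no longer be listed and must be derived. We may assume that $n\ge4$ and $h\le2^n$. Let $s:=\lfloor\sqrt h\rfloor$. A rectangle with at most $h$ cells has at most $s$ rows or at most $s$ columns, so it suffices to handle rectangles with one short side.

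In the example of Section~\ref{sec:grid}, two rows drew on the same column weight. A variable for every cell would prevent this, at a cost of $2^n$. We keep only a compressed grid, in which many rows share a slot and each slot owns a portion of the weight of each column.

\begin{framed}
\noindent\textbf{Key insight:} If the rows of $U$ lie in different slots, then their wide constraints draw on disjoint portions of the column weight. Adding them up gives the rectangle inequality for $U$, no matter which other rows share those slots.
\end{framed}

To have $\widetilde O(s)$ slots rather than about $s^2$, we hash in two levels, as in the dictionary of Fredman, Koml\'os, and Szemer\'edi~\cite{fks}. Let $J:=2n^2$.

\begin{lemma}\label{lem:hash}
Let $n\ge4$, $2\le d\le n$, and $1\le s\le2^n$. There are maps $f\colon\B^d\to[s]$ and $g_1,\dots,g_J\colon\B^d\to[n^4]$ with the following property. For every threshold set $U\subseteq\B^d$ with $|U|\le s$ and every $i\in[s]$, some $g_j$ is injective on $U\cap f^{-1}(i)$.
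\end{lemma}

The proof is in Appendix~\ref{app:hash}. Fix such maps on $R$. We say that row $a$ lies in \emph{bucket} $f(a)$, and in \emph{slot} $g_j(a)$ of the $j$th copy of that bucket.

For each bucket $i\in[s]$ and column $b$, we introduce a variable $w_{i,b}$, the portion of $c_b$ that belongs to the bucket:
\begin{equation}\label{eq:buckets}
  \sum_{i\in[s]}w_{i,b}=c_b\qquad\text{for all }b\in C.
\end{equation}
Each of the $J$ copies divides this portion among its slots, using variables $y_{i,j,t,b}$ with $t\in[n^4]$:
\begin{equation}\label{eq:slots}
  y\ge0,\qquad\sum_{t\in[n^4]}y_{i,j,t,b}=w_{i,b}\qquad\text{for all }i\in[s],\ j\in[J],\ b\in C.
\end{equation}
Finally, in every copy, each row must be supported by the allowed columns of its own slot:
\begin{equation}\label{eq:wide}
  r_a\le\sum_{b\in N(a)}y_{f(a),\,j,\,g_j(a),\,b}\qquad\text{for all }a\in R,\ j\in[J].
\end{equation}

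\begin{lemma}\label{lem:compress}
The following statements hold.
\begin{enumerate}
  \item[(a)] The canonical solution of each point of $A$ extends to a solution of \eqref{eq:buckets}--\eqref{eq:wide}.
  \item[(b)] Every solution of \eqref{eq:grid} and \eqref{eq:buckets}--\eqref{eq:wide} satisfies \eqref{eq:rectangle} for each empty rectangle $U\times V$ in which $U$ is a threshold set with $|U|\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $(a_0,b_0)\in A$. Set $w_{f(a_0),b_0}=1$, set $y_{f(a_0),j,g_j(a_0),b_0}=1$ for each $j\in[J]$, and set all other new variables to $0$. Then \eqref{eq:buckets} and \eqref{eq:slots} hold. In \eqref{eq:wide}, the left-hand side is $0$ unless $a=a_0$. In that case the right-hand side is $1$, because $b_0\in N(a_0)$.

For (b), fix a bucket $i$ and let $U_i:=U\cap f^{-1}(i)$. By Lemma~\ref{lem:hash}, we can choose $j$ such that $g_j$ is injective on $U_i$. Since $U\times V$ is empty, we have $N(a)\subseteq C\setminus V$ for all $a\in U_i$. Hence \eqref{eq:wide} and \eqref{eq:slots} give
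\[
  r(U_i)\ \le\ \sum_{b\in C\setminus V}\ \sum_{a\in U_i}y_{i,j,g_j(a),b}\ \le\ \sum_{b\in C\setminus V}\ \sum_{t\in[n^4]}y_{i,j,t,b}\ =\ \sum_{b\in C\setminus V}w_{i,b},
\]
where the second step uses that the slots $g_j(a)$ are distinct. Summing over $i$ and applying \eqref{eq:buckets} yields $r(U)\le c(C\setminus V)=1-c(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compression}]
The formulation consists of \eqref{eq:grid}, the constraints \eqref{eq:buckets}--\eqref{eq:wide}, and a second set of these constraints, on fresh variables, with the roles of rows and columns exchanged. Let $P$ be its projection. Then $P$ is a polytope inside $[0,1]^n$, and $P\supseteq A$ by Lemma~\ref{lem:compress}(a).

Let $\ell\ge0$ be a valid inequality that cuts off at most $h$ points, and let $U$ and $V$ be threshold sets with $\ell<0$ on $U\times V$. Then $U\times V$ is empty and $|U||V|\le h$, so $|U|\le s$ or $|V|\le s$. In either case, \eqref{eq:rectangle} follows from Lemma~\ref{lem:compress}(b), applied to the appropriate set of constraints. By Lemma~\ref{lem:rectangles}, $\ell\ge0$ holds on $P$.

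It remains to count the inequalities. Let $M:=2^{\lceil n/2\rceil}$, so that $|R|,|C|\le M$.
\begin{itemize}
  \item Constraint \eqref{eq:grid} has at most $2M$ inequalities.
  \item Constraint \eqref{eq:buckets} consists only of equations.
  \item Constraint \eqref{eq:slots} has at most $s\cdot J\cdot n^4\cdot M=2n^6sM$ inequalities.
  \item Constraint \eqref{eq:wide} has at most $JM=2n^2M$ inequalities.
\end{itemize}
The last three occur twice, so the size is $O(n^6sM)=O(n^6\sqrt{h2^n})$.
\end{proof}

\subsection{Random 0/1-polytopes}\label{sec:random}

For $p\in(0,1]$, let $A_p$ be the random set containing each point of $\B^n$ independently with probability $p$.

\begin{lemma}\label{lem:holes}
For $n\ge2$, with probability at least $1-(2/e)^{n^2}$, no inequality valid for $A_p$ cuts off more than $n^2/p$ points.
\end{lemma}

\begin{proof}
The points cut off by a valid inequality form a threshold set disjoint from $A_p$. A fixed set of more than $n^2/p$ points is disjoint from $A_p$ with probability at most $(1-p)^{n^2/p}\le e^{-n^2}$. Now take a union bound using \eqref{eq:threshold-count}.
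\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
For the upper bound, apply Lemma~\ref{lem:holes} with $p=1/2$ and then Theorem~\ref{thm:compression} with $h=2n^2$. The lower bound is from~\cite{rothvoss}, where it is shown that a nonempty set $A$ with $\xc(A)\le q$ is determined by a string of $(q+n)^2n^{O(1)}$ bits. For a suitable $q=2^{n/2}/n^{O(1)}$, there are thus at most $2^{2^{n-1}}$ such sets, out of $2^{2^n}$.
\end{proof}

\begin{corollary}\label{cor:density}
For every $p=p(n)\in(0,1]$, we have $\xc(A_p)=O(n^7\,2^{2n/3})$ with probability $1-o(1)$.
\end{corollary}

\begin{proof}
If $p\ge2^{-n/3}$, apply Lemma~\ref{lem:holes} and then Theorem~\ref{thm:compression} with $h=n^22^{n/3}$. Otherwise, Markov's inequality gives $|A_p|\le n2^{2n/3}$ with probability at least $1-1/n$, and the description with one variable per point suffices.
\end{proof}

\section{Disjunctive Switching Yields an $O(2^{n/3})$ Separating Polytope}\label{sec:sep}

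The system \eqref{eq:grid}--\eqref{eq:one-row} stores one bit of the truth table of $A$ in each coefficient. We will store a whole word of the truth table in each \emph{pair} of coefficients. This requires a way to fetch a number from a table and a way to recover a word from two numbers. We present these in turn and then combine them.

\subsection{Reading a table}

Let $T\colon R\times C\to[0,1]$ be a table of real numbers, and suppose that we want an affine expression $v$ to equal the entry in the selected cell. A conditional constraint for each cell would cost $|R||C|$ inequalities. Following the pattern of disjunctive switching, we use one wide expression per row, covering all columns at once, and switch off the rows that are not selected:
\begin{equation}\label{eq:lookup}
  \Big|\,v-\sum_{b\in C}T(a,b)\,c_b\,\Big|\le1-r_a\qquad\text{for all }a\in R.
\end{equation}
These are $2|R|$ linear inequalities.

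\begin{lemma}\label{lem:lookup}
If $r$ and $c$ are the unit vectors supported on $a_0$ and $b_0$, then \eqref{eq:lookup} holds if and only if $v=T(a_0,b_0)$.
\end{lemma}

\begin{proof}
The constraint for $a_0$ says that $v=T(a_0,b_0)$. The constraint for any other row $a$ says that $|v-T(a,b_0)|\le1$, which then holds because both numbers lie in $[0,1]$.
\end{proof}

\subsection{Decoding a word}

Recovering the digits of a real number is a standard device for neural networks (see, e.g., \cite{bhlm}). It is not available to a linear program, since the numbers with a given digit equal to $1$ do not form a convex set. The table, however, can hold a second number along with the first.

\begin{framed}
\noindent\textbf{Key insight:} Relax each step of a digit-extraction procedure to two inequalities. A suitable weighted sum of the intermediate values is then largest when every step is carried out exactly. If the table also stores that largest value, one equation forces all steps to be exact.
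\end{framed}

The relaxation is a deformed cube in the style of Klee and Minty~\cite{klee-minty} and Goldfarb~\cite{goldfarb}. Weighted sums of tent-map iterates also appear in Yarotsky's approximation of the square function~\cite{yarotsky}.

Let $\tau(t):=\min(3t,\,3-3t)$, a $3$-Lipschitz function on $\R$. Given a word $\sigma\in\B^m$, define its \emph{orbit} $t^\sigma=(t_1,\dots,t_m)$ backwards, starting from $t_{m+1}:=0$:
\[
  t_j:=\begin{cases}t_{j+1}/3&\text{if }\sigma_j=0,\\ 1-t_{j+1}/3&\text{if }\sigma_j=1.\end{cases}
\]
By induction, $t_j\in[0,\frac13]$ if $\sigma_j=0$ and $t_j\in[\frac23,1]$ if $\sigma_j=1$. In both cases $\tau(t_j)=t_{j+1}$. For $u\in\R^m$, let
\[
  \Phi(u):=\sum_{j=1}^m7^{-j}u_j,
\]
and note that $\Phi(t^\sigma)\in[0,1]$. Every orbit satisfies the $2(m-1)$ inequalities
\begin{equation}\label{eq:tent}
  u_{j+1}\le3u_j\quad\text{and}\quad u_{j+1}\le3-3u_j\qquad\text{for all }j\in[m-1].
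\end{equation}

\begin{lemma}\label{lem:decode}
Let $t=t^\sigma$ be an orbit. If $u\in\R^m$ satisfies \eqref{eq:tent}, $u_1=t_1$, and $\Phi(u)=\Phi(t)$, then $u=t$.
\end{lemma}

\begin{proof}
Let $e_j:=u_j-t_j$ for $j\in[m]$, and let $d_j:=\tau(u_j)-u_{j+1}$ for $j\in[m-1]$. By \eqref{eq:tent}, we have $d_j\ge0$. Put
\[
  E:=\sum_{j=1}^m7^{-j}|e_j|,\qquad D:=\sum_{j=1}^{m-1}7^{-(j+1)}d_j .
\]
Since $e_{j+1}+d_j=\tau(u_j)-\tau(t_j)$, we have $|e_{j+1}+d_j|\le3|e_j|$, and therefore
\begin{equation}\label{eq:lipschitz}
  \sum_{j=1}^{m-1}7^{-(j+1)}\,|e_{j+1}+d_j|\le\tfrac37E .
\end{equation}
We use \eqref{eq:lipschitz} twice. First, $e_1=0$ and $|e_{j+1}|\le|e_{j+1}+d_j|+d_j$, so $E\le\frac37E+D$. Second, $e_1=0$ and $\Phi(u)=\Phi(t)$ imply that $\sum_{j=1}^{m-1}7^{-(j+1)}e_{j+1}=0$, so
\[
  D=\sum_{j=1}^{m-1}7^{-(j+1)}(e_{j+1}+d_j)\le\tfrac37E .
\]
Together these give $E\le\frac67E$, and thus $E=0$.
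\end{proof}

\subsection{The three-dimensional grid}

\begin{proof}[Proof of Theorem~\ref{thm:sep-upper}]
Write $n=k_1+k_2+k_3$ with $1\le k_i\le\lceil n/3\rceil$. Let $R:=\B^{k_1}$, $C:=\B^{k_2}$, and $m:=2^{k_3}$, and list the points of $\B^{k_3}$ as $p_1,\dots,p_m$. To each cell $(a,b)\in R\times C$, associate the word $\sigma(a,b)\in\B^m$ whose $j$th bit is $1$ if and only if $(a,b,p_j)\in A$. Define two tables with entries in $[0,1]$:
\[
  T_1(a,b):=t^{\sigma(a,b)}_1,\qquad T_2(a,b):=\Phi\big(t^{\sigma(a,b)}\big).
\]
The auxiliary variables are $r\in\R^R$, $c\in\R^C$, and $z,u\in\R^m$, and the constraints are as follows.
\begin{enumerate}
  \item[(i)] The vectors $r$, $c$, and $z$ are nonnegative, each sums to $1$, and
  \[
    x=\Big(\sum_a r_a\,a,\ \sum_b c_b\,b,\ \sum_j z_j\,p_j\Big).
  \]
  \item[(ii)] Constraint \eqref{eq:lookup} holds with $(v,T)=(u_1,T_1)$ and with $(v,T)=(\Phi(u),T_2)$.
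  \item[(iii)] The vector $u$ satisfies \eqref{eq:tent}.
  \item[(iv)] For every $j\in[m]$, we have $u_j\ge\frac23z_j$.
\end{enumerate}
Let $P$ be the projection onto $x$, which is a polytope inside $[0,1]^n$.

We check that $P\cap\B^n=A$. Fix $x=(a_0,b_0,p_{j_0})\in\B^n$ and let $t:=t^{\sigma(a_0,b_0)}$. Constraint (i) holds exactly when $r$, $c$, and $z$ are the unit vectors supported on $a_0$, $b_0$, and $j_0$. Given this, Lemma~\ref{lem:lookup} shows that (ii) is equivalent to $u_1=t_1$ and $\Phi(u)=\Phi(t)$. By Lemma~\ref{lem:decode}, the unique solution of (ii) and (iii) is then $u=t$. Since $t\ge0$, constraint (iv) reduces to $t_{j_0}\ge\frac23$. This holds if and only if the $j_0$th bit of $\sigma(a_0,b_0)$ is $1$, that is, if and only if $x\in A$.

The four groups contain $|R|+|C|+m$, $4|R|$, $2(m-1)$, and $m$ inequalities, respectively. The total is less than $5|R|+|C|+4m\le10\cdot2^{\lceil n/3\rceil}$.
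\end{proof}

The coefficients of this formulation are rational numbers with $O(m)$ bits. The proof works for any split $n=k_1+k_2+k_3$, so shorter words give shorter coefficients, with size $O(\sqrt{2^n/m}+m)$.

\section{Concluding Remarks}\label{sec:conclusion}

For almost every $A\subseteq\B^n$, we now know the cost of both kinds of linear description. The convex hull takes $2^{n/2}$ inequalities, up to a polynomial factor, and a separating polytope takes $\Theta(2^{n/3})$. The difference lies in the precision that can be put to use. Rothvo\ss's argument shows that an exact description of the hull can be rounded to $n^{O(1)}$ bits per coefficient without losing track of $A$, whereas our separating polytopes rely on coefficients with about $2^{n/3}$ bits.

The main question left open is whether \emph{every} 0/1-polytope has extension complexity $O(2^{cn})$ for some $c<1$. Our worst-case bound is only $O(2^{n-\sqrt n})$. Theorem~\ref{thm:compression} does narrow the search: a family of sets with $\xc(A)=2^{n-o(n)}$ must have valid inequalities that cut off $2^{n-o(n)}$ points of the cube. It also remains to find the right polynomial factor in Theorem~\ref{thm:random}, which we have not tried to optimize, and the right exponent for random sets of exponentially small density.

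\appendix

\section{Proofs for Section~\ref{sec:compression}}\label{app:hash}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Call $(U,i)$ a \emph{relevant pair} if $U\subseteq\B^d$ is a threshold set with $|U|\le s$ and $i\in[s]$. By \eqref{eq:threshold-count}, there are at most $2^{n^2}\cdot2^n<4^{n^2}$ relevant pairs.

First choose $f\colon\B^d\to[s]$ uniformly at random, and let $L:=n^2\ge16$. For a relevant pair $(U,i)$,
\[
  \Pr\big[\,|U\cap f^{-1}(i)|\ge L\,\big]\le\binom{s}{L}s^{-L}\le\frac1{L!}\le\Big(\frac eL\Big)^L\le4^{-n^2}.
\]
By a union bound, we can fix $f$ so that $|U\cap f^{-1}(i)|<n^2$ for every relevant pair.

Next choose $g_1,\dots,g_J\colon\B^d\to[n^4]$ independently and uniformly at random. For a relevant pair $(U,i)$, each $g_j$ has a collision on $U\cap f^{-1}(i)$ with probability at most $\binom{n^2}{2}/n^4<\frac12$. All $J=2n^2$ of them have one with probability less than $4^{-n^2}$. A second union bound shows that some choice works for every relevant pair.
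\end{proof}

\section{A Lower Bound for Separating Polytopes}\label{app:lower}

We use Warren's theorem~\cite{warren} in the form that allows zero signs~\cite{pollack-roy}: for $K\ge p$, any $K$ real polynomials of degree at most $\Delta$ in $p$ variables attain at most $(8e\Delta K/p)^p$ sign patterns in $\{-,0,+\}^K$. We also need the standard slack form of an extended formulation.

\begin{lemma}\label{lem:slack}
If $P\subseteq\R^n$ is a nonempty polytope with $\xc(P)\le q$, then there are $G\in\R^{q\times q}$, $\gamma\in\R^q$, $F\in\R^{n\times q}$, and $\varphi\in\R^n$ such that
\[
  P=\{Fy+\varphi\mid y\in\R^q,\ y\ge0,\ Gy=\gamma\}.
\]
\end{lemma}

\begin{proof}
Take an extended formulation of $P$, padded with trivial inequalities so that it has exactly $q$. Let $L$ be the affine space defined by its equations, and let $S\colon L\to\R^q$ be the affine map listing the slacks of its inequalities. The solution set is $Q=\{w\in L\mid S(w)\ge0\}$.

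If $S(w)=S(w')$, then $Q$ is invariant under translation by all multiples of $w-w'$. Since $Q$ projects onto the nonempty bounded set $P$, the points $w$ and $w'$ have the same $x$-coordinates. Hence $x$ is an affine function of $S(w)$ on $L$, say $x=F\,S(w)+\varphi$. Finally, $S(L)$ is an affine subspace of $\R^q$, so it is defined by $q$ equations $Gy=\gamma$, some of which may be trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep-lower}]
Let $q:=\lfloor\frac12\cdot2^{n/3}\rfloor$. We bound the number of nonempty sets $A$ with $\sep(A)\le q$. By Lemma~\ref{lem:slack}, each such set is determined by a tuple $(G,\gamma,F,\varphi)$ of $p:=(q+n)(q+1)$ real parameters. Namely, a point $x\in\B^n$ belongs to $A$ if and only if $My=v_x$ has a solution $y\ge0$, where
\[
  M:=\begin{pmatrix}G\\F\end{pmatrix},\qquad v_x:=\begin{pmatrix}\gamma\\x-\varphi\end{pmatrix}.
\]

By Carath\'eodory's theorem, such a solution exists if and only if $v_x$ is a nonnegative combination of a linearly independent (possibly empty) set of columns of $M$. For a given set of columns, linear independence and the membership of $v_x$ in their span depend only on which minors of $(M\mid v_x)$ vanish. When both hold, Cramer's rule expresses the coefficients as ratios of minors, up to signs that depend only on the positions of the columns. Thus the signs of the minors of $(M\mid v_x)$ determine whether $x\in A$.

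The matrix $(M\mid v_x)$ has $q+n$ rows and $q+1$ columns, so it has at most $2^{2q+n+1}$ minors. Each is a polynomial of degree at most $q+1$ in the $p$ parameters. Over all $x\in\B^n$, we obtain a list of at most $K:=2^{2q+2n+1}$ polynomials whose sign pattern determines $A$. Pad the list to length $K\ge p$ by repetition. Since $q+1\le p$ and $8e<2^5$, the number of sign patterns is at most
\[
  (8eK)^p\le2^{(2q+2n+6)(q+n)(q+1)}=2^{(2+o(1))q^3}\le2^{(1/4+o(1))2^n}.
\]
This is an $o(1)$ fraction of the $2^{2^n}$ subsets of $\B^n$. Every other nonempty set satisfies $\sep(A)\ge q+1>\frac12\cdot2^{n/3}$.
\end{proof}

\end{document}
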